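\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Distance dependence of hopping interaction strengths in La$M$O$_3$ compounds ($M$=Ti-Ni) from exact relations between Slater-Koster integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Slater-Koster integrals between two shells of rigid orbitals, of any angular momenta and any radial shapes, obey an exact set of first order differential equations in the bond length, and no further universal relation. Distance exponents can therefore be obtained from data at a single bond length $r$. With $\nu=-\sqrt3\,pd\sigma/pd\pi$, the exponent of $pd\pi$ is exactly $1+\nu$. That of $pd\sigma$ is exactly $2+(6-Kr^2)/\nu$, where $K$ is a kinetic energy of the bond, and it lies between $\nu$ and $1+\nu$ whenever the decay is intermediate between an exponential and a power law. We also derive the exact correction to the $pd\pi$ exponent due to the crystal environment. Published parameters of LaCoO$_3$ at one volume give a lower bound of 2.92 for the $pd\sigma$ exponent, close to the value 3.04 obtained earlier from eight band structure calculations. The same parameter set implies that $pd\pi$ does not share this behaviour, its exponent being 3.8--4.3 throughout the La$M$O$_3$ series.
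\end{abstract}

\maketitle

\noindent{\bf Introduction}

The properties of transition metal oxides reflect a competition between the Coulomb repulsion in the 3$d$ shell and the hopping between metal $d$ and oxygen $p$ states \cite{ZSA}. Pressure, epitaxial strain and Jahn-Teller distortions shift this balance by changing the metal-oxygen distance, $r$. A model description of these effects thus needs the Slater-Koster integrals \cite{SK}, $pd\sigma$ and $pd\pi$, as functions of $r$. It is customary to assign a common power law to both, either $r^{-4}$ from canonical band theory \cite{Andersen} or $r^{-7/2}$ from Harrison's table \cite{Harrison}. Mahadevan, Shanthi and Sarma \cite{MSS} extracted the integrals for La$M$O$_3$ ($M$=Ti-Ni) from {\it ab-initio} bands, and repeated the analysis for LaCoO$_3$ at eight lattice parameters. They found an exponent of $3.04\pm0.02$ for $pd\sigma$, in disagreement with both rules. The exponents of $pd\pi$, and those in the other six compounds, were not reported.

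Later work has largely treated the distance dependence as something to be fitted. This includes the flexible forms of Refs.~\cite{GSP,NRL}, bond integrals obtained by downfolding \cite{Madsen}, a database of dimers across the periodic table \cite{Jenke}, and environment-dependent models \cite{Tang,MBN}. These approaches use calculations at many geometries and parametrize the $\sigma$, $\pi$ and $\delta$ integrals separately; a recent $spd$ model, for example, has ten amplitudes and ten independent exponents \cite{MBN}. It is therefore useful to know how much of this freedom is real. We answer this question completely for two-centre integrals between rigid orbitals, and apply the answer to the La$M$O$_3$ series.

Several ingredients of our analysis are known. That all integrals between two shells descend from one radial function is implicit in the Fourier transform and gradient operator methods for evaluating them \cite{Sankey,Weniger}. Linderberg \cite{Linderberg} related the hopping to the derivative of the overlap in an approximate way. The $p$-$p$ case of our result has the same form as the classical relation between the longitudinal and transverse correlations of an irrotational isotropic vector field \cite{Monin}. We are not aware of an earlier statement of the general relation, equation (\ref{ladder}) below, or of its use to determine distance exponents.

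\bigskip
\noindent{\bf Methodology}

We use units with $\hbar^2/2m_e=1$. Atom $A$, at ${\bf R}$, carries the orbitals $\phi_m=f(|{\bf x}|)Y_{lm}$, and atom $B$, at the origin, carries $\psi_{m'}=g(|{\bf x}|)Y_{l'm'}$. Here $1\le l\le l'$, the radial functions are real, and the harmonics have Condon-Shortley phases. For the $p$-$d$ bond, $A$ is the oxygen. The Hamiltonian is
$$H=-\nabla^2+v_A(|{\bf x}-{\bf R}|)+v_B(|{\bf x}|)+W,$$
where $W$ is the rest of the crystal potential. We study the matrix
\begin{equation}
V_{mm'}({\bf R})=\langle\phi_m({\bf x}-{\bf R})|H-E|\psi_{m'}({\bf x})\rangle ,
\label{def}
\end{equation}
with $E$ a constant. Since $E$ is arbitrary, every linear relation derived for $V$ holds for any choice of the energy zero, and also for the overlap matrix. By {\it rigid} orbitals we mean that $f$, $g$, $v_A$, $v_B$ and $W$ do not change when ${\bf R}$ is varied. The two-centre approximation is the further condition $W=0$. We lift both conditions later.

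Writing $\alpha_m=(-\nabla^2+v_A-E)\phi_m$ and $\chi_{m'}=(v_B+W)\psi_{m'}$, we have
\begin{equation}
V_{mm'}({\bf R})=\int\alpha_m^*({\bf x}-{\bf R})\,\psi_{m'}({\bf x})\,d^3x+\int\phi_m^*({\bf x}-{\bf R})\,\chi_{m'}({\bf x})\,d^3x .
\label{conv}
\end{equation}
We assume that $\alpha_m$ and $\chi_{m'}$ are square integrable, and that $\phi_m$ and $\psi_{m'}$ are square integrable together with their first and second derivatives. This allows Coulomb singularities. Each term of equation (\ref{conv}) is then a convolution in which two derivatives can be placed on one factor, so that $V$ is twice continuously differentiable. No other property of the radial functions is assumed.

Two identities are needed. Let $L_j$ and $L'_j$ ($j=x,y,z$) be the angular momentum matrices of the two shells, and let $\hat{\bf L}=-i{\bf x}\times\nabla$. Since $\nabla\cdot({\bf x}\times\nabla u)=0$ for any function $u$, we have $\sum_j\partial_j\hat L_j\phi_m=0$. We insert $\hat L_j\phi_m=\sum_k\phi_k(L_j)_{km}$ and take the complex conjugate to get
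$$\sum_{j,k}(L_j)_{mk}\,\partial_j\phi_k^*=0 .$$
The $\alpha_m$ are also of the form of a radial function times $Y_{lm}$, and so obey the same identity in the sense of distributions. In equation (\ref{conv}), ${\bf R}$ enters only through the arguments of $\alpha^*$ and $\phi^*$. Therefore
\begin{equation}
\sum_j L_j\,\frac{\partial V}{\partial R_j}=0 .
\label{master}
\end{equation}
This holds for any fixed $W$, and thus includes all three-centre terms. For $l=1$ the Cartesian form of the matrices is $(L_j)_{ab}=-i\epsilon_{jab}$. Equation (\ref{master}) then states that the three hoppings from $p_x,p_y,p_z$ to any fixed orbital form a curl-free vector field in ${\bf R}$.

The second identity is the rotational covariance which underlies the Slater-Koster tables. For $W=0$ and a rotation ${\cal R}$ represented by the matrices $D$ and $D'$,
\begin{equation}
V({\cal R}{\bf R})=D\,V({\bf R})\,D'^{\dagger}.
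\label{cov}
\end{equation}
At ${\bf R}=r\hat{\bf z}$ it makes $V$ diagonal. The entries $V_m(r)$ with $m=0,1,2$ are the integrals $V_\sigma,V_\pi,V_\delta$, apart from a common sign which depends on the direction chosen for the bond. We define the local exponents by $n_m=-d\ln|V_m|/d\ln r$ wherever $V_m\neq0$.

We have not performed any new band structure calculation. All numbers given below follow by arithmetic from the published parameters of Refs.~\cite{MSS,Madsen,Harrison}.

\bigskip
\noindent{\bf Results and discussion}

We begin with rigid orbitals and $W=0$. Applying equation (\ref{cov}) to small rotations about the $y$ and $x$ axes gives, at ${\bf R}=r\hat{\bf z}$,
$$r\frac{\partial V}{\partial R_x}=-i(L_yV-VL'_y),\qquad r\frac{\partial V}{\partial R_y}=i(L_xV-VL'_x).$$
We substitute these in equation (\ref{master}) and use $[L_x,L_y]=iL_z$ to obtain
$$L_z\frac{d(rV)}{dr}=-i(L_xVL'_y-L_yVL'_x)=\tfrac12(L_+VL'_--L_-VL'_+).$$
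The diagonal elements of this equation are our main result,
\begin{equation}
2m\,\frac{d}{dr}(rV_m)=a_mV_{m-1}-a_{m+1}V_{m+1},\qquad m=1,\dots,l,
\label{ladder}
\end{equation}
where
$$a_m=\sqrt{(l+m)(l-m+1)(l'+m)(l'-m+1)}$$
and the last term is absent for $m=l$. In an $spd$ basis these relations read
\begin{align}
pp\sigma&=\frac{d}{dr}(r\,pp\pi), & \sqrt3\,pd\sigma&=\frac{d}{dr}(r\,pd\pi),\label{ppd}\\
dd\pi&=\frac{d}{dr}(r\,dd\delta), & 3\,dd\sigma-2\,dd\delta&=\frac{d}{dr}(r\,dd\pi).\label{dd}
\end{align}
The ten distance-dependent functions of such a basis are thereby reduced to six. Moreover, the slope of every integral with $m\ge1$ is fixed by the values of the integrals at the same distance.

Equation (\ref{ladder}) can be checked against two known cases. For equal 2$p$ Slater orbitals of exponent $\zeta$, the overlaps in our sign convention are \cite{Mulliken}
$$S_\pi=e^{-y}\left(1+y+\tfrac25y^2+\tfrac1{15}y^3\right),\qquad S_\sigma=e^{-y}\left(1+y+\tfrac15y^2-\tfrac2{15}y^3-\tfrac1{15}y^4\right),$$
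with $y=\zeta r$, and indeed $d(yS_\pi)/dy=S_\sigma$. The canonical integrals \cite{Andersen} are
$$V_m\propto(-1)^m\,r^{-(l+l'+1)}\left[(l+m)!\,(l-m)!\,(l'+m)!\,(l'-m)!\right]^{-1/2}.$$
For these, the right side of equation (\ref{ladder}) is $[(l-m)(l'-m)-(l+m)(l'+m)]V_m=-2m(l+l')V_m$, which equals the left side. Canonical scaling is thus one particular solution.

Next we show that there is no further universal relation. Since $a_m\ne0$ for $1\le m\le l$, equation (\ref{ladder}) determines $V_{l-1},\dots,V_0$ successively from $V_l$. It is then enough to show that $V_l$ can be any smooth function $h$ on any interval $0<r_1\le r\le r_2$, up to normalization of the orbitals. Let ${\cal D}=r^{-1}d/dr$. By integrating $l'$ times and cutting off smoothly outside the interval, we find a smooth radial function $\Phi$ of compact support with $r^{l'-l}{\cal D}^{l'}\Phi=h$ on $[r_1,r_2]$. Let $G$ be the function with Fourier transform $(1+k^2)^{-N}$, and let $F=(1-\nabla^2)^{N-1}\Phi$, so that $(1-\nabla^2)(F*G)=\Phi$. In terms of the solid harmonics ${\cal Y}_{lm}=|{\bf x}|^lY_{lm}$ we take
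$$\phi_m={\cal Y}_{lm}(\nabla)F,\qquad\psi_{m'}={\cal Y}_{l'm'}(\nabla)G .$$
Hobson's theorem \cite{Hobson} states that ${\cal Y}_{lm}(\nabla)u={\cal Y}_{lm}({\bf x})\,{\cal D}^lu$ for radial $u$. These are therefore orbitals of the required form, and they are sufficiently regular for large $N$. With $v_A=v_B=0$ and $E=-1$, equation (\ref{def}) gives
$$V_{ll}({\bf R})=(-1)^l\,{\cal Y}^*_{ll}(\nabla)\left[{\cal Y}_{l'l}({\bf R})\,{\cal D}^{l'}\Phi\right].$$
Here ${\cal Y}^*_{ll}(\nabla)\propto(\partial_x-i\partial_y)^l$, while ${\cal Y}_{l'l}$ is $(R_x+iR_y)^l$ times a polynomial which reduces to a non-zero multiple of $r^{l'-l}$ on the axis. On the axis, only the term with all $l$ derivatives acting on $(R_x+iR_y)^l$ survives. Hence $V_l\propto r^{l'-l}{\cal D}^{l'}\Phi=h$, as required.

We now specialize to the $p$-$d$ bond, with $V_\sigma=pd\sigma$ and $V_\pi=pd\pi$. Dividing the second of equations (\ref{ppd}) by $V_\pi$ gives
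\begin{equation}
n_\pi=1+\nu,\qquad \nu\equiv-\sqrt3\,\frac{V_\sigma}{V_\pi}.
\label{npi}
\end{equation}
If both integrals follow $r^{-n}$, their ratio must therefore be $-(n-1)/\sqrt3$. The canonical pair, $n=4$ and $-\sqrt3$, meets this condition. Harrison's ratio, $-2.95/1.36=-2.17$, requires $n=4.76$ rather than $7/2$. His rule consequently cannot arise from any rigid two-centre integrals. A common $r^{-3}$ law requires a ratio of $-1.15$.

The exponent $n_\sigma$ involves the second derivative of $V_\pi$, which is unrestricted by the construction above. It is thus not fixed by $V_\sigma$ and $V_\pi$, and one more quantity is needed. We take this to be
\begin{equation}
K=-\frac{(\nabla_{\bf R}^2V)_{11}}{V_\pi}=\frac{\langle\alpha_1|-\nabla^2\psi_1\rangle+\langle-\nabla^2\phi_1|\chi_1\rangle}{V_\pi},
\label{K}
\end{equation}
which is a kinetic energy of the $\pi$ bond, defined by integrals at a single distance. The angular part of the Laplacian at the pole is the sum of the second derivatives along two orthogonal great circles. By equation (\ref{cov}), it equals $-\sum_{j=x,y}(L_j^2V-2L_jVL'_j+VL_j'^2)$. Its $m$th diagonal element is
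$$-[l(l+1)+l'(l'+1)-2m^2]V_m+a_mV_{m-1}+a_{m+1}V_{m+1}.$$
Setting $l=m=1$ and $l'=2$, and adding the radial part, we get
$$\frac1r\frac{d^2(rV_\pi)}{dr^2}-\frac{6V_\pi-2\sqrt3\,V_\sigma}{r^2}=-KV_\pi .$$
By equation (\ref{ppd}) the first term is $(\sqrt3/r)\,dV_\sigma/dr$. Multiplying by $-r^2/(\sqrt3V_\sigma)$ gives
\begin{equation}
n_\sigma=2+\frac{6-Kr^2}{\nu}.
\label{nsig}
\end{equation}
The canonical law is the case $K=0$, $\nu=3$, and the exponent 3 occurs precisely when $Kr^2=6-\nu$. The meaning of $K$ is clearest when $\phi$ is an eigenfunction of $-\nabla^2+v_A$ with eigenvalue $E$. Then $\alpha=0$ and
$$K=E-\frac{\langle\phi_1|v_Av_B|\psi_1\rangle}{\langle\phi_1|v_B|\psi_1\rangle}.$$
For non-overlapping potentials, $K$ is simply the energy measured from the flat potential between the atoms.

A band structure fit does not supply $K$, but $n_\sigma$ can be bounded without it. Suppose that $V_\sigma(s)$ has no zero for $s\ge r$, and that $sV_\sigma$ and $sV_\pi$ vanish at infinity. Integration of equation (\ref{ppd}) gives
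\begin{equation}
rV_\pi(r)=-\sqrt3\int_r^\infty V_\sigma(s)\,ds ,
\label{int}
\end{equation}
so the two integrals necessarily have opposite signs. The weight $w(s)=V_\sigma(s)/\int_r^\infty V_\sigma$ is positive and normalized on $[r,\infty)$. It satisfies $w(r)=\nu/r$ and $n_\sigma w=-s\,dw/ds$, where $\nu=\nu(r)$. Integrating the last relation, first after dividing by $s$ and then by parts, we find two sum rules,
\begin{equation}
\int_r^\infty\frac{n_\sigma(s)}{s}\,w(s)\,ds=\frac{\nu}{r},\qquad\int_r^\infty n_\sigma(s)\,w(s)\,ds=1+\nu .
\label{sum}
\end{equation}
We call the decay {\it intermediate} if $n_\sigma(s)/s$ does not increase and $n_\sigma(s)$ does not decrease for $s\ge r$. Exponentials, power laws and their products all have this property. For such a decay, $n_\sigma(r)/r$ is at least the first average in equation (\ref{sum}), and $n_\sigma(r)$ is at most the second. Thus
\begin{equation}
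\nu\le n_\sigma\le1+\nu=n_\pi .
\label{bounds}
\end{equation}
Both limits are attained by solutions of equation (\ref{ppd}). The upper one is the pure power law. The lower one is
\begin{equation}
V_\sigma(r)=V_\sigma(r_0)\,e^{-\nu_0(r/r_0-1)},\qquad V_\pi(r)=V_\pi(r_0)\,\frac{r_0}{r}\,e^{-\nu_0(r/r_0-1)},
\label{exp}
\end{equation}
with $\nu_0=\nu(r_0)$. This pair contains no parameter besides the two integrals at a reference distance $r_0$.

In a crystal $W$ does not vanish, and the orbitals relax with volume. We can give the exact correction to equation (\ref{npi}) for a local, differentiable $W$. We use the real orbitals $d_{xz}=\sqrt3\,xz\,\tilde g$, $d_{z^2}=[z^2-(x^2+y^2)/2]\,\tilde g$ and $d_{x^2-y^2}=(\sqrt3/2)(x^2-y^2)\,\tilde g$, with $\tilde g$ radial. Now $V_\sigma=V_{z,z^2}$ and $V_\pi=V_{x,xz}$ include $W$. Equation (\ref{master}) remains valid and gives
\begin{equation}
\frac{\partial V_{x,xz}}{\partial R_z}=\frac{\partial V_{z,xz}}{\partial R_x}.
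\label{recip}
\end{equation}
The change of $pd\pi$ on stretching the bond thus equals the $p_\sigma$-$t_{2g}$ hopping induced by an equal transverse displacement of the oxygen, whatever the fixed environment.

To evaluate the right side, we put the oxygen at $(\theta r,0,r)$ and change the integration variable by the rotation $(x,y,z)\to(x+\theta z,y,z-\theta x)$. To first order in $\theta$ this returns the oxygen to the axis, with the replacements
$$p_z\to p_z-\theta p_x,\quad d_{xz}\to d_{xz}+\theta(\sqrt3\,d_{z^2}-d_{x^2-y^2}),\quad W\to W+\theta(z\partial_x-x\partial_z)W .$$
Hence
$$r\frac{\partial V_{z,xz}}{\partial R_x}=\sqrt3\,V_\sigma-V_\pi+\tau,\qquad\tau=\langle p_z|(z\partial_x-x\partial_z)W|d_{xz}\rangle-V_{z,x^2-y^2}.$$
The last term of $\tau$ is zero when the bond is a fourfold axis, as in the cubic perovskite. Along an actual deformation the other atoms also move, and the potentials and radial functions change. Let $\dot V_\pi$ be the resulting change of $V_\pi$ per unit change of $r$, evaluated with the two centres held in place. The chain rule and equation (\ref{recip}) then give
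\begin{equation}
n_\pi=1+\nu-\frac{\tau+r\dot V_\pi}{V_\pi}.
\label{crystal}
\end{equation}
Any departure from equation (\ref{npi}) therefore measures the non-spherical environment and the relaxation. It cannot be attributed to the shape of the orbitals. We have not obtained a numerical bound on this term for the oxides, and the values for La$M$O$_3$ below neglect environment and relaxation effects.

Many-body models are usually written in an orthogonal basis. For a dimer with on-site energies of mean $\bar\epsilon$, symmetric orthogonalization \cite{Lowdin} of each $2\times2$ block gives the hopping $(H_m-\bar\epsilon S_m)/(1-S_m^2)$, where $H_m$ and $S_m$ are the Hamiltonian and overlap integrals. If the on-site energies are constant, the numerator is of the form (\ref{def}) with $E=\bar\epsilon$. Equation (\ref{ladder}) then holds up to corrections of second order in the overlap.

In order to see how well the relations survive in an {\it ab-initio} parametrization, we need a case in which all the integrals of a shell are known as functions of distance. Madsen, McEniry and Drautz \cite{Madsen} fitted the orthogonal $d$-$d$ integrals of iron to separate exponentials,
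$$dd\sigma=-34.811\,e^{-1.625r},\quad dd\pi=63.512\,e^{-2.014r},\quad dd\delta=-50.625\,e^{-2.597r},$$
in eV and \AA. No relation between the channels was imposed. Equations (\ref{dd}) predict
$$n_\pi=1-\frac{3\,dd\sigma-2\,dd\delta}{dd\pi},\qquad n_\delta=1-\frac{dd\pi}{dd\delta}.$$
Table I compares these with the exponents of the fitted curves. Between 2.25 and 3.0~\AA, the predictions hold to better than 1.5\% for $dd\pi$ and 6\% for $dd\delta$. The exponents themselves range from 4.5 to 7.8, whereas canonical scaling gives 5 for all of them.

The results for La$M$O$_3$ are collected in Table II. The main entries use the non-orthogonal parameters of Ref.~\cite{MSS}, since this is the model in which the $r^{-3}$ dependence was found. The ratio $|pd\sigma/pd\pi|$ lies between 1.62 and 1.93, well above the value 1.15 needed for a common $r^{-3}$ law. The $pd\pi$ exponent lies between 3.80 and 4.34. The orthogonal parameters give larger exponents, by as much as one unit for LaNiO$_3$. An exponent obtained in one basis should therefore not be carried over to the other.

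For LaCoO$_3$, $pd\sigma=-1.72$ eV and $pd\pi=1.02$ eV give $\nu_0=2.92$. The bounds (\ref{bounds}) become $2.92\le n_\sigma\le3.92$, and the value 3.04 of Ref.~\cite{MSS} lies just above the exponential limit. That value was fitted over $0.96\le r/r_0\le1.099$. Over this range, equation (\ref{exp}) has the mean logarithmic slope
$$-\nu_0\,\frac{1.099-0.96}{\ln(1.099/0.96)}=-3.00,$$
and departs from its chord on a log-log plot by only about 0.7\%. The reported $r^{-3}$ behaviour is thus what an exponential $pd\sigma$ must give, once the ratio $pd\sigma/pd\pi$ at equilibrium is specified. We have not proved that the exponential limit is the one realized, and the closeness of the agreement may be partly accidental in view of the neglected terms.

Equation (\ref{nsig}) provides a conclusion which needs no assumption on the form of the decay. If $K\le0$, then $n_\sigma\ge2+6/\nu$, which is at least 3.79 for all the non-orthogonal parameter sets. Within the rigid two-centre description, an exponent near 3 therefore requires a positive kinetic energy in the bond. For LaCoO$_3$ we find $Kr_0^2=2.96$, or $K\simeq3$ eV with $r_0\simeq1.93$~\AA.

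Finally, the known behaviour of $pd\sigma$ in LaCoO$_3$ fixes that of $pd\pi$. Inserting $V_\sigma=V_\sigma(r_0)\,\xi^{-n}$, with $\xi=r/r_0$, in equation (\ref{ppd}) and integrating from $r_0$, we obtain
\begin{equation}
V_\pi(r)=\frac{V_\pi(r_0)}{\xi}\left[1-\frac{\nu_0}{n-1}\left(1-\xi^{1-n}\right)\right].
\label{pred}
\end{equation}
With $n=3.04$ this gives 1.19 eV at $\xi=0.96$ and 0.70 eV at $\xi=1.099$, a mean exponent of 4.0. Scaling $pd\pi$ like $pd\sigma$ would give 0.77 eV at the larger distance. This prediction can be tested directly by repeating the fits of Ref.~\cite{MSS}. The bracket in equation (\ref{pred}) vanishes at $\xi=1.80$, which equation (\ref{int}) forbids if $pd\sigma$ keeps its sign at larger distances. Under that condition the $r^{-3}$ law must fail before $1.8\,r_0$.

In conclusion, we have found all the universal relations between the rigid two-centre integrals of a pair of shells. They replace assumed power laws by exact expressions for the exponents in terms of quantities at one bond length. For the La$M$O$_3$ series they give distance exponents for every compound without further calculations, are consistent with the $r^{-3}$ dependence of $pd\sigma$ in LaCoO$_3$ without an adjustable parameter, and predict that $pd\pi$ in that compound falls faster by about one power of $r$.

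\begin{table}[h]
\caption{Distance exponents of the $d$-$d$ integrals of iron. Predicted values use only the three integrals at the given distance. Fitted values are the logarithmic slopes of the exponentials of Ref.~\cite{Madsen}.}
\begin{tabular}{ccccc}
\hline
$r$ (\AA) & $n_\pi$ predicted & $n_\pi$ fitted & $n_\delta$ predicted & $n_\delta$ fitted\\
\hline
2.25 & 4.52 & 4.53 & 5.66 & 5.84\\
2.50 & 4.98 & 5.04 & 6.39 & 6.49\\
2.75 & 5.47 & 5.54 & 7.23 & 7.14\\
3.00 & 6.00 & 6.04 & 8.21 & 7.79\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Rigid two-centre exponents for La$M$O$_3$ at the observed bond lengths, from the non-orthogonal parameters of Ref.~\cite{MSS}. Values in parentheses use the orthogonal parameters of that work. The range of $n_\sigma$ assumes an intermediate decay.}
\begin{tabular}{lcccc}
\hline
Compound & $pd\sigma$ (eV) & $pd\pi$ (eV) & $n_\pi$ & range of $n_\sigma$\\
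\hline
LaTiO$_3$ & $-2.33$ & 1.42 & 3.84 (3.91) & 2.84--3.84\\
LaVO$_3$  & $-2.30$ & 1.27 & 4.14 (4.44) & 3.14--4.14\\
LaCrO$_3$ & $-2.25$ & 1.19 & 4.27 (4.57) & 3.27--4.27\\
LaMnO$_3$ & $-1.99$ & 1.10 & 4.13 (4.77) & 3.13--4.13\\
LaFeO$_3$ & $-1.66$ & 0.86 & 4.34 (4.63) & 3.34--4.34\\
LaCoO$_3$ & $-1.72$ & 1.02 & 3.92 (4.72) & 2.92--3.92\\
LaNiO$_3$ & $-1.57$ & 0.97 & 3.80 (4.76) & 2.80--3.80\\
\hline
\end{tabular}
\end{table}

\end{document}
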